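\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\flux}{\mathrm{flux}}

\title{On the height of a random point in a random Tamari interval\\
(with a short proof by Lagrange inversion)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy proved that in a uniform Tamari interval of size $n$, the height of a
uniform point of the upper path, divided by $n^{3/4}$, converges with all its
moments to an explicit random variable $Z$, and that the limit for the lower path
is $Z/3$. His proof solves three equations with one or two catalytic variables and
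relies on computer algebra.

We give a short proof of these results, in which every calculation is done by
hand. An interval with a marked point is encoded by a {\L}ukasiewicz word, which
gives one equation of Lagrange type for the heights of both paths. For the upper
path, Lagrange inversion then yields the generating functions of all moments in
closed form. For the lower path, it is enough to differentiate the equation twice.
\end{abstract}

\section{Introduction and main results}

A \emph{Dyck path of size $n$} is a word with $n$ letters $u$ (up-steps) and $n$
letters $d$ (down-steps) in which no prefix has more $d$'s than $u$'s. The
\emph{excursion} of an up-step is the shortest factor that begins with this step
and is itself a Dyck path. When a down-step is immediately followed by an up-step,
one may move it to the end of the excursion of that up-step. We write $P\leq Q$ if
$Q$ can be reached from $P$ by a sequence of such moves. This is the \emph{Tamari
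order}. Each move raises the path, so $P\leq Q$ implies that $P$ lies weakly below
$Q$.

A \emph{Tamari interval} is a pair $(P,Q)$ with $P\leq Q$, and $\mathcal I_n$
denotes the set of intervals of size $n$. Chapoton~\cite{Chapoton} found that they
are as numerous as the planar triangulations counted by Tutte~\cite{Tutte}, and
Bernardi and Bonichon~\cite{BB} explained this by a bijection based on Schnyder
woods. The study of their shape for large $n$ was started by
Chapuy~\cite{Chapuy}. The purpose of this paper is to give a simpler proof of his
limit theorems.

\subsection{Main results}

For a Dyck path $W$ of size $n$, let $W(i)$ be its height after $i$ steps, and let
$\tilde W(j)$ be its height just before its $j$-th up-step. Throughout,
$(P_n,Q_n)$, $I$ and $J$ are independent and uniform in $\mathcal I_n$, $[0..2n]$
and $[1..n]$ respectively. We set $Z=(XY)^{1/4}$, where $X$ and $Y$ are
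independent, $X$ has the Beta law of parameters $(\frac13,\frac16)$, and $Y$ has
the Gamma law of shape $\frac23$ and scale $\frac12$.

The three statements below are Theorems 1.1--1.3 of~\cite{Chapuy}. The main one
concerns the upper path.

\begin{theorem}\label{thm:up}
As $n\to\infty$, the variable $Q_n(I)/n^{3/4}$ converges in law to $Z$, and for
every integer $k\geq0$,
\begin{equation}\label{eq:moments}
\E\left[\left(\frac{Q_n(I)}{n^{3/4}}\right)^k\right]\longrightarrow
\mu_k:=\frac{\sqrt3\cdot 2^{-\frac k4-1}}{\sqrt\pi}\,
\frac{\Gamma(\frac k4+\frac13)\,\Gamma(\frac k4+\frac23)}{\Gamma(\frac k4+\frac12)}
=\E[Z^k].
\end{equation}
\end{theorem}

The other two say that the lower path is three times lower.

\begin{theorem}\label{thm:low}
The variable $P_n(I)/n^{3/4}$ converges to $Z/3$, in law and with all its moments.
\end{theorem}

\begin{theorem}\label{thm:mixed}
We have $\E[(\tilde Q_n(J)-3\tilde P_n(J))^2]=O(n)$, and
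$\tilde P_n(J)/\tilde Q_n(J)\to\frac13$ in probability.
\end{theorem}

\subsection{A method based on a single Lagrange equation}

We view an interval as a labelled plane tree, and a marked abscissa as a corner of
this tree. Cutting the branch that leads from the root to the corner produces a
sequence of pieces, each of which carries a nonnegative integer. The Tamari
condition says exactly that these integers form a {\L}ukasiewicz word.
Consequently the generating function $\Xi$ of marked intervals, where $s$ records
the upper height and $w$ the lower height, satisfies
\[
\Xi=st\,\Phi(\Xi)\,\Psi(w\Xi),
\]
where $\Phi$ and $\Psi$ count unmarked trees. For $w=1$ this reduces to a cubic
equation, in which $s$ appears only through $\sigma^2$, with
$\sigma=s^{1/2}-s^{-1/2}$. We therefore expand in powers of $\sigma$ rather than
of $s-1$. The $k$-th coefficient still encodes the $k$-th moment to leading order,
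and it is given explicitly by Lagrange inversion.

\subsection{Comments, earlier work, and plan of the paper}

In~\cite{Chapuy}, each theorem has its own functional equation, with one catalytic
variable for Theorem~\ref{thm:up} and two for the others. These are solved by
computer, starting from a rational parametrisation found in~\cite{BFP}. The
moments are then obtained from computer-generated recurrences, of order $6$ for the
upper path and $9$ for the lower path, whose initial terms are also analysed by
computer. None of these steps is needed here. Apart from textbook tools (Lagrange
inversion, singularity analysis, the method of moments), we use only the standard
description of the Tamari order recalled in Proposition~\ref{prop:order}. In
particular we do not assume the enumeration of intervals.

Several ingredients are borrowed. From~\cite{Chapuy} we keep the plan of applying
the transfer theorem to each moment, the variable $\delta=\sqrt{1-4z}$, and the
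comparison between $I$ and $J$. The case $w=1$ of our equation is equivalent to the
vanishing of the kernel used there for the upper path. Encodings of intervals by
flows on forests are due to Chapoton, Ch\^atel and Pons~\cite{CCP}, see also
Fang~\cite{Fang}. Lemma~\ref{lem:bij} is an encoding of this kind, stated in the
language of parking on trees~\cite{LP}. Links between catalytic equations, parking
and simply generated trees are developed by Duchi and Schaeffer~\cite{DS}. Contat
and Curien~\cite{CC} use a random walk along the branches of fully parked trees,
together with the theory of~\cite{BCR}, to obtain scaling limits for trees of
bounded degrees and large flux. Finally, the double root argument of
Section~\ref{sec:solution} is a form of the classical quadratic method
(see~\cite{BJ}). Our contribution is the joint equation above, and the observation
that the moments can be read from it directly.

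Section~\ref{sec:up} establishes the equation and solves it for the upper path.
Section~\ref{sec:low} computes one second moment involving the lower path. The
three theorems are deduced in Section~\ref{sec:asy}. The proof of
Theorem~\ref{thm:up} does not use Section~\ref{sec:low}.

\section{Upper path: exact solution}\label{sec:up}

\subsection{The classical equation, in terms of parked trees}

Let $\ell_W(j)$ be the size of the excursion of the $j$-th up-step of $W$.

\begin{proposition}[{\cite[Prop.~5]{BFP}}]\label{prop:order}
Two Dyck paths of size $n$ satisfy $P\leq Q$ if and only if
$\ell_P(j)\leq\ell_Q(j)$ for all $j\in[1..n]$.
\end{proposition}

Consider a plane tree $T$ with an integer label $e_v\geq0$ on each vertex $v$. Let
$T_v$ be the set formed by $v$ and its descendants, and put
\[
f(v)=\sum_{v'\in T_v}(e_{v'}-1).
\]
We call $T$ a \emph{parked tree} if $f(v)\geq0$ for every non-root vertex $v$. (If
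$e_v$ cars arrive at $v$ and drive towards the root, and each edge can hold one
car, this means that all edges get filled.) The \emph{size} $|T|$ is the number of
edges, and
\begin{equation}\label{eq:flux}
\flux(T):=\sum_v e_v-|T|=e_{\mathrm{root}}+\sum_{v\text{ child of the root}}f(v).
\end{equation}

Given $(P,Q)\in\mathcal I_n$, let $T$ be the plane tree with contour path $Q$.
Number its vertices $0,1,\dots,n$ in order of first visit, so that
$T_j=[j..j+\ell_Q(j)-1]$ for $j\geq1$. Define the labels by $e_0=0$ and
\[
P=ud^{e_1}\,ud^{e_2}\cdots ud^{e_n}.
\]
For any word of this form with $e_1+\dots+e_n=n$ we have, with the convention
$\tilde P(n+1)=0$,
\begin{equation}\label{eq:Pheight}
\tilde P(j)=\sum_{v=j}^n(e_v-1),\qquad 1\leq j\leq n+1.
\end{equation}

\begin{lemma}\label{lem:bij}
This construction is a bijection between $\mathcal I_n$ and parked trees of size
$n$ and flux $0$.
\end{lemma}

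\begin{proof}
If $P$ is a Dyck path, $\ell_P(j)$ is the least $\ell\geq1$ such that
$\sum_{v=j}^{j+\ell-1}(e_v-1)\geq0$.

Assume $P\leq Q$ and fix $v\geq1$. By Proposition~\ref{prop:order}, for every
$j\in T_v$ the block $[j..j+\ell_P(j)-1]$ is contained in $T_j$, hence in $T_v$.
Going from left to right, we can thus cut $T_v$ into consecutive blocks of this
form. Each block contributes a nonnegative amount to $f(v)$, so $T$ is parked. Its
flux is clearly $0$.

Conversely, take a parked tree of size $n$ and flux $0$. By~\eqref{eq:flux},
$e_0=0$ and $e_1+\dots+e_n=n$. For $j\geq1$ the set $[j..n]$ is a disjoint union of
sets $T_v$, so~\eqref{eq:Pheight} is nonnegative and $P$ is a Dyck path. Finally
$f(j)\geq0$ gives $\ell_P(j)\leq|T_j|=\ell_Q(j)$, so $P\leq Q$.
\end{proof}

Let $\Phi(x)=\sum_T t^{|T|}x^{\flux(T)}\in\mathbb Q[[t,x]]$ be the generating
function of parked trees. Those with root label $0$ are counted by
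$\Psi(x)=(1-x)\Phi(x)$. Such a tree is a sequence of parked trees of positive flux
attached to the root, and each attaching edge removes one unit of flux. Hence
$1/\Psi(x)=1-t(\Phi(x)-\Phi(0))/x$, that is,
\begin{equation}\label{eq:classical}
(x+c)\,\Psi(x)=x+t\,\Phi(x)\Psi(x),\qquad\text{where } c:=t\,\Phi(0)=t+O(t^2).
\end{equation}
This is the equation of~\cite{Chapoton,BFP}, with $1/(1-x)$ in place of the
variable that counts contacts.

\subsection{The enriched equation}

Given $(P,Q)\in\mathcal I_n$ and $i\in[0..2n]$, let $j$ be the number of up-steps
among the first $i$ steps of $Q$, and set $P^*(i)=\tilde P(j+1)$. We consider the
series
\[
\Xi=\sum_{n\geq0}t^{n+1}\sum_{(P,Q)\in\mathcal I_n}\ \sum_{i=0}^{2n}
s^{Q(i)+1}\,w^{P^*(i)} .
\]

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{eq:main}
\Xi=st\,\Phi(\Xi)\,\Psi(w\Xi).
\end{equation}
\end{proposition}

\begin{proof}
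Choosing an abscissa $i$ amounts to choosing a corner of $T$, that is, a vertex
together with a splitting of its list of children into a left and a right part.
This vertex has depth $h=Q(i)$. Let $v_0,\dots,v_h$ be the branch leading to it
from the root, and delete the $h$ edges of this branch. Each $v_q$ is then the root
of two parked trees: the tree $L_q$ formed by what lies to the left of the branch
(or of the corner, if $q=h$), and the tree $R_q$ formed by what lies to the right.
We give the label of $v_q$ to the root of $L_q$, and the label $0$ to the root of
$R_q$. Put $m_q=\flux(L_q)+\flux(R_q)$.

Conversely, any sequence $(L_q,R_q)_{0\leq q\leq h}$ of pairs of parked trees, with
root label $0$ in each $R_q$, can be glued into a labelled tree with a marked
corner. The condition $f(v)\geq0$ holds automatically off the branch, while
$f(v_q)=\sum_{p=q}^h(m_p-1)$. So the glued tree is parked with flux $0$ if and only
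if
\[
\sum_{p=q}^h(m_p-1)\geq0\quad(1\leq q\leq h)
\qquad\text{and}\qquad \sum_{p=0}^h(m_p-1)=-1 .
\]
These conditions say that $(m_h,\dots,m_0)$ is a {\L}ukasiewicz word.

The vertices not yet visited at time $i$ are the non-root vertices of the trees
$R_q$, so $P^*(i)=\sum_q\flux(R_q)$ by~\eqref{eq:Pheight}. Also
$n+1=\sum_q(|L_q|+|R_q|+1)$. Therefore $\Xi$ is the generating function of
{\L}ukasiewicz words in which the letter $m$ has weight
$\omega_m=st\,[x^m]\,\Phi(x)\Psi(wx)$. Such a word factors uniquely as a letter $m$
followed by $m$ {\L}ukasiewicz words, whence $\Xi=\sum_m\omega_m\Xi^m$.
\end{proof}

\subsection{Solution}\label{sec:solution}

Let $\xi$ be the series $\Xi$ at $w=1$. We set $s=e^\theta$ and
$\sigma=2\sinh(\theta/2)$, so that $s+s^{-1}=2+\sigma^2$, and we expand
\[
\xi=z+\sum_{k\geq1}\xi_k\,\sigma^k,\qquad z,\xi_k\in\mathbb Q[[t]].
\]
Since $\theta=\sigma+O(\sigma^3)$, the quantity
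$\pi_k(h):=k!\,[\sigma^k]e^{(h+1)\theta}$ is a monic polynomial of degree $k$ in
$h$. Writing $N_n=(2n+1)|\mathcal I_n|$, we have by definition
\begin{equation}\label{eq:meaning}
[t^{n+1}]\,z=N_n,\qquad [t^{n+1}]\,k!\,\xi_k=N_n\,\E[\pi_k(Q_n(I))].
\end{equation}
In particular both $z$ and $\xi_1$ are of the form $t+O(t^2)$.

\begin{theorem}\label{thm:exact}
The series $z$ satisfies $t=z(1-z)^3$. With $\delta=\sqrt{1-4z}$ and
$D=(1-z)(1-4z)$, we have for all $k\geq1$
\begin{equation}\label{eq:xik}
\xi_k=\frac{(1-z)\,z^k}{k\,\delta^{3k-2}}\;[y^{k-1}]
\left(\frac{1+Dy/z}{1-y}\right)^{k/2}.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:main} we have $t\Phi(\xi)\Psi(\xi)=\xi/s$. Using~\eqref{eq:classical}
and $\Psi=(1-x)\Phi$, we get
\[
(\xi+c)\,\Psi(\xi)=\xi\,(1+s^{-1}),\qquad \Psi(\xi)^2=\frac{\xi(1-\xi)}{st}.
\]
Squaring the first identity and inserting the second gives
$(1-\xi)(\xi+c)^2=t\xi\,(s+2+s^{-1})$, or
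\begin{equation}\label{eq:cubic}
C(\xi)=\sigma^2\,t\,\xi,\qquad\text{where } C(x):=(1-x)(x+c)^2-4tx.
\end{equation}
The coefficients of $\sigma^0$ and $\sigma^1$ in~\eqref{eq:cubic} show that
$C(z)=C'(z)=0$, because $\xi_1\neq0$. Now
\[
C(z)-zC'(z)=(z+c)\big(z+c-2z(1-z)\big)
\]
and $z+c\neq0$, so $c=z(1-2z)$. The equation $C(z)=0$ then becomes $t=z(1-z)^3$.
As $C(0)=c^2$, the third root of $C$ is $(1-2z)^2=z+D$, so that
$C(x)=(x-z)^2(z+D-x)$.

Write $\xi=z+Dy$. Equation~\eqref{eq:cubic} reads
$D^3y^2(1-y)=\sigma^2\,tz\,(1+Dy/z)$, and $tz/D^3=z^2/\delta^6$. Hence
\[
y=\sigma\,\frac{z}{\delta^3}\left(\frac{1+Dy/z}{1-y}\right)^{1/2},
\]
where the sign of the square root is fixed by $\xi_1=t+O(t^2)$. This has the form
$y=\sigma\phi(y)$, with $\phi$ a power series over the field $\mathbb Q((t))$. The
Lagrange formula $[\sigma^k]y=\frac1k[y^{k-1}]\phi(y)^k$ gives~\eqref{eq:xik}.
\end{proof}

\section{Lower path: an exact second moment}\label{sec:low}

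\begin{proposition}\label{prop:second}
We have
\begin{equation}\label{eq:second}
\sum_{n\geq0}t^{n+1}N_n\,\E\big[(Q_n(I)+1-3P_n^*(I))^2\big]
=\frac{z\,(3-\delta)^2}{4}+\frac{z^2(1+5z)}{(1-z)\,\delta^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a number $r$, and set $s=e^\theta$ and $w=e^{r\theta}$. Write $\Xi=ze^\alpha$,
with $\alpha=a_r\theta+\frac12b_r\theta^2+O(\theta^3)$. The second derivative of
$\Xi$ at $\theta=0$ is $z(a_r^2+b_r)$, and for $r=-3$ this is the left-hand side
of~\eqref{eq:second}. Taking logarithms in~\eqref{eq:main} gives
\[
\lambda(\alpha)=\theta+\psi(\alpha)+\psi(\alpha+r\theta),\qquad
\lambda(\alpha):=\log\frac{ze^\alpha(1-ze^\alpha)}{t},\quad
\psi(\alpha):=\log\Psi(ze^\alpha).
\]
Let $\lambda_1,\lambda_2,\psi_1,\psi_2$ be the first two derivatives of $\lambda$
and $\psi$ at $0$. They do not depend on $r$, and $\lambda_1=\frac{1-2z}{1-z}$,
$\lambda_2=-\frac{z}{(1-z)^2}$. Put $\kappa=\lambda_1-2\psi_1$. Differentiating
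once and twice at $\theta=0$, we obtain
\begin{equation}\label{eq:ab}
\kappa\,a_r=1+r\psi_1,\qquad
\kappa\,b_r=(\psi_2-\lambda_2)\,a_r^2+\psi_2\,(a_r+r)^2 .
\end{equation}

We first take $r=0$, in order to find $\psi_1$ and $\psi_2$. By
Theorem~\ref{thm:exact},
\[
a_0=\frac{\xi_1}{z}=\frac{1-z}{\delta},\qquad
a_0^2+b_0=\frac{2\xi_2}{z}=\frac{(1-z)(1-2z)^2}{\delta^4},\qquad\text{so}\quad
b_0=\frac{z(1-z)}{\delta^4}.
\]
Then~\eqref{eq:ab} gives $\kappa=\frac{\delta}{1-z}$ and
$2\psi_2-\lambda_2=\frac{z}{\delta(1-z)^2}$, hence
\[
\psi_1=\frac{1-2z-\delta}{2(1-z)},\qquad
\psi_2=\frac{z(1-\delta)}{2\delta(1-z)^2},\qquad
\psi_2-\lambda_2=\frac{z(1+\delta)}{2\delta(1-z)^2}.
\]
We now take $r=-3$. Since $1-3\psi_1=\frac{3\delta-\delta^2}{2(1-z)}$,
Equation~\eqref{eq:ab} yields
\[
a_{-3}=\frac{3-\delta}{2},\qquad
b_{-3}=\frac{z\left[(1+\delta)(3-\delta)^2+(1-\delta)(3+\delta)^2\right]}
{8(1-z)\,\delta^2}.
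\]
The bracket equals $18-10\delta^2=8(1+5z)$, which proves~\eqref{eq:second}.
\end{proof}

\begin{remark}
The factor $3$ comes from the value $\psi_1=\frac13$ at $z=\frac14$: the choice
$r=-3$ is the only one for which $a_r$ has no pole at $\delta=0$.
\end{remark}

\begin{remark}
As a check, $z=t+3t^2+15t^3+\cdots$, and our formulas give
$\xi_1=t+4t^2+25t^3+\cdots$, $2\xi_2=t+6t^2+49t^3+\cdots$, and
$t+6t^2+46t^3+\cdots$ for~\eqref{eq:second}. These values agree with a direct count
on the five intervals of size at most $2$.
\end{remark}

\section{Asymptotics of moments}\label{sec:asy}

Since $z=(1-\delta^2)/4$, all our series are rational functions of $\delta$, and
one estimate covers them all.

\begin{lemma}\label{lem:transfer}
Let $g$ be a polynomial in $\delta$, $\delta^{-1}$ and $(1-z)^{-1}$. Assume that
$g\sim K\delta^{-\gamma}$ as $\delta\to0$, with $K\neq0$ and $\gamma>0$. Then, as
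$n\to\infty$,
\[
\frac{[t^{n+1}]\,g}{N_n}\sim\frac{8\sqrt\pi\,K}{\Gamma(\gamma/4)}
\left(\frac{2n}{3}\right)^{(\gamma+2)/4}.
\]
\end{lemma}

\begin{proof}
The equation $z=t(1-z)^{-3}$ is that of an aperiodic simple variety of trees, with
critical point $z=\frac14$, $t=\rho:=\frac{27}{256}$. By singular
inversion~\cite[Section~VI.7]{FS}, $z(t)$ is analytic in a $\Delta$-domain at
$\rho$, in which
\[
1-4z\sim\big(\tfrac32(1-t/\rho)\big)^{1/2},\qquad t\to\rho .
\]
In this simply connected domain $z$ avoids the value $\frac14$, which would force
$t=\rho$, and the value $1$, which would force $t=0$, where $z=0$. Thus $\delta$
and $g$ are analytic there. The transfer theorem~\cite[Cor.~VI.1]{FS} states that a
function analytic in a $\Delta$-domain and equivalent to $(1-t/\rho)^{-\beta}$,
with $\beta\notin\{0,-1,-2,\dots\}$, has $n$-th coefficient equivalent to
$\rho^{-n}n^{\beta-1}/\Gamma(\beta)$. Applied to $g$ and to $z-\frac14$, it gives
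\[
[t^{n+1}]\,g\sim\frac{K\,(2/3)^{\gamma/4}}{\Gamma(\gamma/4)}\,
n^{\gamma/4-1}\rho^{-n-1},\qquad
N_n\sim\frac{(2/3)^{-1/2}}{8\sqrt\pi}\,n^{-3/2}\rho^{-n-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}

Fix $k\geq1$. The coefficient of $y^{k-1}$ in~\eqref{eq:xik} is a polynomial of
degree at most $k-1$ in $D/z$, so $\delta^{3k-2}\xi_k$ is a polynomial in $z$. At
$z=\frac14$ we have $D=0$, and this coefficient becomes
$[y^{k-1}](1-y)^{-k/2}=\frac{\Gamma(3k/2-1)}{(k-1)!\,\Gamma(k/2)}$. Therefore
\[
k!\,\xi_k\sim\frac{3}{4^{k+1}}\,\frac{\Gamma(\frac{3k}2-1)}{\Gamma(\frac k2)}\;
\delta^{-(3k-2)},\qquad\delta\to0 .
\]
By~\eqref{eq:meaning}, Lemma~\ref{lem:transfer} and the duplication formula,
\[
\frac{\E[\pi_k(Q_n(I))]}{n^{3k/4}}\longrightarrow
\frac{6\sqrt\pi}{4^k}\left(\frac23\right)^{3k/4}
\frac{\Gamma(\frac{3k}2-1)}{\Gamma(\frac k2)\,\Gamma(\frac{3k}4-\frac12)}
=\frac32\left(\frac2{27}\right)^{k/4}\frac{\Gamma(\frac{3k}4)}{\Gamma(\frac k2)} .
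\]
This limit is $\mu_k$, as one sees by taking $x=k/4$ in the following consequence
of Gauss's multiplication formula:
\[
\frac{\Gamma(3x)}{\Gamma(2x)}=\frac{(27/4)^x}{\sqrt{3\pi}}\,
\frac{\Gamma(x+\frac13)\,\Gamma(x+\frac23)}{\Gamma(x+\frac12)} .
\]
Since $\pi_k$ is monic of degree $k$, induction on $k$ shows that
$\E[Q_n(I)^k]/n^{3k/4}\to\mu_k$, the case $k=0$ being trivial. Moreover
\[
\E[Z^k]=\E[X^{k/4}]\,\E[Y^{k/4}]
=\frac{\Gamma(\frac12)\,\Gamma(\frac k4+\frac13)}
{\Gamma(\frac13)\,\Gamma(\frac k4+\frac12)}\cdot
\frac{2^{-k/4}\,\Gamma(\frac k4+\frac23)}{\Gamma(\frac23)}=\mu_k,
\]
because $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$. As $0\leq Z\leq Y^{1/4}$, the
variable $Z$ has finite exponential moments and its law is determined by its
moments. Convergence in law follows.\qed

\subsection{Proof of Theorems~\ref{thm:low} and~\ref{thm:mixed}}

The right-hand side of~\eqref{eq:second} is equivalent to $\frac3{16}\delta^{-2}$
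as $\delta\to0$, so Lemma~\ref{lem:transfer} gives
\[
\E\big[(Q_n(I)+1-3P_n^*(I))^2\big]\sim n .
\]
If $i$ is the abscissa at which the $j$-th up-step of $Q$ starts, then
$Q(i)=\tilde Q(j)$ and $P^*(i)=\tilde P(j)$. Keeping only these $n$ abscissas out
of $2n+1$, we find
$\E[(\tilde Q_n(J)+1-3\tilde P_n(J))^2]\leq(2+o(1))\,n$. This proves the bound in
Theorem~\ref{thm:mixed}, and shows that
\begin{equation}\label{eq:close}
n^{-3/4}\big(\tilde Q_n(J)-3\tilde P_n(J)\big)\longrightarrow0
\quad\text{in probability.}
\end{equation}

In a Dyck path $W$, the excursion of the $j$-th up-step ends with a down-step that
starts at height $\tilde W(j)+1$, and each down-step arises once in this way. So
the list $W(0),\dots,W(2n)$ is a rearrangement of the numbers $\tilde W(j)$ and
$\tilde W(j)+1$ for $j\in[1..n]$, together with one extra $0$. Hence $W(I)$ and
$\tilde W(J)$ can be coupled so as to differ by at most $1$, outside an event of
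probability $\frac1{2n+1}$.

For $W=Q_n$, this coupling and Theorem~\ref{thm:up} show that
$\tilde Q_n(J)/n^{3/4}\to Z$ in law. Since $Z>0$ almost surely, \eqref{eq:close}
gives $\tilde P_n(J)/\tilde Q_n(J)\to\frac13$ in probability, which completes the
proof of Theorem~\ref{thm:mixed}.

Equation~\eqref{eq:close} also gives $\tilde P_n(J)/n^{3/4}\to Z/3$ in law, and the
coupling for $W=P_n$ turns this into $P_n(I)/n^{3/4}\to Z/3$. Finally
$0\leq P_n(I)\leq Q_n(I)$, so by~\eqref{eq:moments} each moment of $P_n(I)/n^{3/4}$
is bounded in $n$. All powers of this variable are thus uniformly integrable, and
its moments converge to those of $Z/3$. This proves Theorem~\ref{thm:low}.\qed

\end{document}
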